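\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{times}

\begin{document}
\begin{titlepage}
\title{Fourth-root law for average transverse momentum in hadron production by rotating transient matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The rise of the average transverse momentum in $pp$ collisions has been attributed to rotation of the transient state, through the postulate that $\langle p_T\rangle$ is linear in the angular momentum $L$. We replace this postulate by a derivation. Scale-invariant matter with energy $E$, radius $\rho$ and maximal entropy gives $\langle p_T\rangle=\kappa\rho^{-1}(L^2+\rho^2E^2)^{1/8}$ with a calculated, nearly constant $\kappa$. We prove inequalities, uniform in $L$, which extend this law up to bounded factors to every final state having a finite fraction of the maximal entropy. Unitarization then gives $\langle p_T\rangle\propto(s^{\delta}\ln s)^{1/4}$ in place of $s^\delta$. We also obtain a lower bound on $\langle p_T\rangle$ which requires no thermalization and restricts its possible flattening.
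\end{abstract}
\vfill
\end{titlepage}

\section*{Introduction}

Matter produced in a non-central hadron collision carries a large orbital angular momentum $L$. Troshin and Tyurin \cite{tt,ttrev} proposed that its coherent rotation causes the rise of the average transverse momentum with energy. They postulated $\langle p_T\rangle\propto L$ at fixed impact parameter, averaged with the $U$--matrix weight, and found that $\langle p_T\rangle$ and the multiplicity $\langle n\rangle$ grow with a common power $s^\delta$, $\delta\simeq0.2$. Their fit extrapolates to $0.59$ GeV at $\sqrt s=7$ TeV, where CMS measured $0.545\pm0.005\pm0.015$ GeV \cite{cms7}. McLerran and Praszalowicz \cite{mp} noted the discrepancy and described the data with a much smaller exponent, obtained by a dimensional argument from gluon saturation. The discrepancy was later interpreted as a loss of coherence \cite{ttdec}.

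Rotating matter has also been studied directly. Fermi included angular momentum in his statistical model \cite{fermi}. Spectra have been calculated for a spinning gas \cite{bec}, for non-relativistic rotating fireballs \cite{cnb} and, recently, for a rotating blast wave \cite{dpg}. Nagy found exact relativistic flows which rotate and expand \cite{nagy}, and Bantilan, Ishii and Romatschke evaluated the spectra of such flows numerically \cite{bir}. These calculations assume local equilibrium and a particular flow.

In this note we determine $\langle p_T\rangle$ from the conserved quantities and the entropy, with no assumption on the flow. The rotational law turns out to be $L^{1/4}$. The state of maximal entropy is the flow of \cite{nagy}. Its entropy is known from conformal field theory on a rotating sphere \cite{rot}, including the limit of large spin \cite{spin}, and a similar variational principle is known for the non-relativistic Boltzmann equation \cite{bggl}. What is new, to our knowledge, is the set of non-equilibrium bounds (\ref{low}), (\ref{stab}) and (\ref{univ}), the explicit law (\ref{law}), and the energy dependence (\ref{main})--(\ref{two}).

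We first specify the transient state and prove the inequalities. We then derive the energy dependence and discuss what a loss of coherence can change.

\section{Transient state and its conserved quantities}

We keep the collision picture of \cite{tt}. The beams run along $z$ and the impact parameter along $x$. The energy released in the overlap region and its angular momentum along $y$ are
\begin{equation}\label{EL}
E(s,b)=k\sqrt s\,e^{-b/R_C},\qquad L(s,b)=\frac b2\,E(s,b),
\end{equation}
where $k$ is a constant and $R_C$ is the condensate radius. The coefficient in $L$ corresponds to two thin light-like streams, each with energy $E/2$, which cross at $t=0$ with centres at $x=\pm b/2$. Let $\rho_0$ be the energy-weighted root mean square radius of either stream. The released matter is treated as an isolated system.

In \cite{tt} the multiplicity is proportional to $E$. Since $n\langle p_T\rangle\le E$, this would make $\langle p_T\rangle$ bounded. The postulates $n\propto E$ and $\langle p_T\rangle\propto L$ therefore cannot both hold at high energies if the secondaries share the energy $E$. We use neither.

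The size of the system enters through
\[
{\cal K}(t)=\int d^3r\,\left[(t^2+r^2)T^{00}-2t\,r^iT^{0i}\right].
\]
Using $\partial_\mu T^{\mu\nu}=0$ and integrating by parts, one finds
\begin{equation}\label{Kdot}
\frac{d{\cal K}}{dt}=2t\int d^3r\,T^\mu_{\ \mu},\qquad {\cal K}(0)=E\left(\rho_0^2+\frac{b^2}{4}\right).
\end{equation}
Thus ${\cal K}$ is conserved in scale-invariant matter, at any coupling and any viscosity.

After a time $t_f$ the secondaries move freely. We describe them semiclassically by arbitrary occupation numbers $f(\mathbf x,\mathbf p)$, where $\mathbf x$ is the position extrapolated back to $t=0$, and neglect the contribution of spin to $L$. The symbol $\sum$ will mean integration with $f\,d^3x\,d^3p/(2\pi)^3$ and summation over species. Write $\mathbf p=p\,\mathbf e$, let $\vartheta$ be the angle to the beam and $\varepsilon\ge p$ the particle energy. Then
\[
n=\sum 1,\quad E=\sum\varepsilon,\quad L=\sum \mathbf x\cdot(\mathbf p\times\hat{\mathbf y}),\quad P_T=\sum p\sin\vartheta .
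\]
We define two lengths by
\begin{equation}\label{R}
ER^2=\sum\varepsilon\,\mathbf x^2,\qquad \rho^2=R^2-L^2/E^2 .
\end{equation}
For free particles of mass $m$ one has ${\cal K}(t)=ER^2+t^2\sum m^2/\varepsilon$, so that
\begin{equation}\label{rho}
\rho^2\le\rho_0^2+\frac2E\int_0^{t_f}t\,dt\int d^3r\,T^\mu_{\ \mu}.
\end{equation}
In the massless scale-invariant case $\rho=\rho_0$ exactly.

The entropy $S$ is the phase-space integral of $\sigma(f)=-f\ln f\pm(1\pm f)\ln(1\pm f)$, summed over $g_B$ bosonic (upper sign) and $g_F$ fermionic species. We put
\[
G=\zeta(4)\left(g_B+\tfrac78g_F\right).
\]
To pass from entropy to multiplicity we use the Fermi--Landau relation \cite{fermi,landau}
\begin{equation}\label{FL}
S=\gamma n
\end{equation}
with constant $\gamma$. For massless thermal bosons $\gamma=4\zeta(4)/\zeta(3)\simeq3.60$.

\section{Bounds on average transverse momentum}

For a purely imaginary $U$--matrix, $U=iu$, the unitarized inclusive cross-section gives \cite{tt}
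\begin{equation}\label{av}
\langle p_T\rangle(s)=\frac{\overline{P_T}}{\overline n},\qquad
\overline F=\frac{\int_0^\infty b\,db\,F\,h_{inel}}{\int_0^\infty b\,db\,h_{inel}},\qquad
h_{inel}=\frac{u}{(1+u)^2},
\end{equation}
and $\langle n\rangle(s)=\overline n$. We therefore need $P_T$ and $S$ at fixed $b$. The inequalities of this section hold for any $f$ and any particle masses. They do not use Eq. (\ref{FL}).

For a real $\lambda$ and a function $w(\mathbf e)$, positive almost everywhere, put
\[
X=\sum p\,|\mathbf x-\lambda\,\mathbf e\times\hat{\mathbf y}|^2,\qquad
Y=\sum p\,w(\mathbf e),\qquad W=\int d\mu\;w^{-3/2},
\]
where $d\mu=d^2e/4\pi$. Expanding the square gives
\begin{equation}\label{X}
X=\sum p\,\mathbf x^2-2\lambda L+\lambda^2\sum p\,(1-e_y^2).
\end{equation}
In particular, $0<X\le E\rho^2$ at $\lambda=L/E$, so $L<ER$.

Consider the trial function
\begin{equation}\label{h}
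h=\beta p\left[\ell^{-1}|\mathbf x-\lambda\,\mathbf e\times\hat{\mathbf y}|^2+\ell\,w(\mathbf e)\right],\qquad\beta,\ell>0 .
\end{equation}
Concavity of $\sigma$ gives the Gibbs inequality $\sigma(f)\le hf\mp\ln(1\mp e^{-h})$, with equality at $f=(e^h\mp1)^{-1}$. The integral of $e^{-h}$ over $\mathbf x$ is Gaussian:
\[
\int\frac{d^3x\,d^3p}{(2\pi)^3}e^{-h}
=\int d\mu\int_0^\infty\frac{p^2dp}{2\pi^2}\left(\frac{\pi\ell}{\beta p}\right)^{3/2}e^{-\beta\ell wp}
=\frac{W}{4\beta^3}.
\]
Expansion of the logarithm in powers of $e^{-h}$ supplies the factor $G$. Hence
\[
S\le\beta\left(X/\ell+\ell Y\right)+\frac{GW}{4\beta^3}.
\]
The minimum lies at $\ell^2=X/Y$ and $\beta^4=3GW/(8\sqrt{XY})$, and gives
\begin{equation}\label{master}
S^4\le\frac{512}{27}\,G\,W\,(XY)^{3/2}.
\end{equation}
All our bounds come from different choices of $w$ in Eq. (\ref{master}).

Define $\Omega\in[0,1)$, $a$ and $A(\mathbf e)$ by
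\begin{equation}\label{Om}
\frac{L}{ER}=\frac{2\Omega}{3-\Omega^2},\qquad a=1-\Omega^2,\qquad A=a+\Omega^2e_y^2 .
\end{equation}
The first relation is equivalent to
\begin{equation}\label{rhoa}
\frac{\rho^2}{R^2}=\frac{a(8+a)}{(2+a)^2}.
\end{equation}
Thus $a=1$ without rotation and $a\to0$ for $L\gg\rho E$. The angular integrals are elementary in the coordinates
\[
\mathbf e=\frac{(\sin\varphi,\,v,\,\cos\varphi)}{\sqrt{1+v^2}},\qquad
d\mu=\frac{d\varphi\,dv}{4\pi(1+v^2)^{3/2}},\qquad A=\frac{a+v^2}{1+v^2}.
\]
One obtains
\begin{equation}\label{ints}
\int\frac{d\mu}{A^{3/2}}=\frac1a,\qquad
\int\frac{d\mu}{A^{5/2}}=\frac{2+a}{3a^2},\qquad
\int\frac{e_y^2\,d\mu}{A^{5/2}}=\frac1{3a}.
\end{equation}

Now take $\lambda=\Omega R$ and $w=A+\tau a\,\psi(\mathbf e)$, and write $Y_\psi=\sum p\,\psi$. The terms with $1-e_y^2$ cancel in $X/R^2+Y$, so
\[
\frac{2\sqrt{XY}}{R}\le\frac X{R^2}+Y\le 2E-\frac{2\Omega L}{R}+\tau aY_\psi
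=\frac{6aE}{2+a}+\tau aY_\psi .
\]
Substitution into Eq. (\ref{master}) gives
\begin{equation}\label{key}
q^4\le aW\left[1+\frac{(2+a)\,\tau Y_\psi}{6E}\right]^3,\qquad q\equiv\frac{S}{S_*},
\end{equation}
where $S_*^4=512\,Ga^2(ER)^3/(2+a)^3$. By Eq. (\ref{rhoa}),
\begin{equation}\label{Sstar}
S_*=C(a)\,G^{1/4}\,\frac{\rho\,E^{3/4}}{R^{1/4}},\qquad C(a)=\left[\frac{512\,(2+a)}{(8+a)^2}\right]^{1/4}.
\end{equation}
The function $C$ increases from $C(0)=2$ to $C(1)\simeq2.09$. At $\tau=0$, Eqs. (\ref{ints}) and (\ref{key}) give $q\le1$, so $S_*$ bounds the entropy.

We next show that a large entropy forces a large transverse momentum. Put $\chi=P_T/E\le1$ and choose $\psi=|\sin\varphi|/(1+v^2)$. Then $\psi\le|e_x|\le\sin\vartheta$, so $Y_\psi\le\chi E$. For $\tau>0$, integration over $v$ and the inequality $\sin\varphi\ge2\varphi/\pi$ give
\[
aW=\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{1+\tau\sin\varphi}\le\frac{\ln(1+\tau)}{\tau}.
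\]
With $\tau=1/\chi$ the bracket in Eq. (\ref{key}) is at most $3/2$, so $q^4\le\frac{27}{8}\chi\ln(1+1/\chi)$. Since $\ln(1+y)\le\sqrt y$ and $(8/27)^2>1/12$, we arrive at
\begin{equation}\label{low}
\frac{q^8}{12}\le\frac{P_T}{E}\le1 .
\end{equation}
The constants do not depend on $L$. This is essential, because unitarity will select the region $a\to0$.

When $q$ is close to $1$, the ratio $\chi$ is close to the definite value
\begin{equation}\label{chistar}
\chi_*(a)=\frac{3a^2}{2+a}\int\frac{\sin\vartheta\,d\mu}{A^{5/2}} .
\end{equation}
To see this, take $\psi=\sin\vartheta$ and $|\tau|\le1/8$. Since $A\ge a$, we have $w=A(1+y)$ with $|y|\le|\tau|$. In this range Taylor's formula gives $(1+y)^{-3/2}\le1-\frac32y+4y^2$, whence
\[
aW\le1-\tfrac12(2+a)\tau\chi_*+4\tau^2 .
\]
Taking the logarithm of Eq. (\ref{key}) and using $\ln(1+y)\le y$, we find
\[
4\ln q\le\tfrac12(2+a)\,\tau\,(\chi-\chi_*)+4\tau^2 .
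\]
At $\tau=-(\chi-\chi_*)/8$ the right-hand side is at most $-(\chi-\chi_*)^2/16$. Therefore
\begin{equation}\label{stab}
\left|\frac{P_T}{E}-\chi_*(a)\right|\le8\sqrt{\ln(1/q)},
\end{equation}
again uniformly in $L$. We have not optimized the numerical constants.

It remains to locate $\chi_*$. The average of $\sin\vartheta=(\sin^2\varphi+e_y^2\cos^2\varphi)^{1/2}$ over $\varphi$ increases with $|e_y|$ and lies between $2/\pi$ and $2/\pi+|e_y|$. The weight $A^{-5/2}$ does not increase with $|e_y|$, so Chebyshev's integral inequality bounds $\chi_*$ by the isotropic value $\pi/4$. The mean of $e_y^2$ with this weight is $a/(2+a)$. Hence
\begin{equation}\label{chib}
\frac2\pi\le\chi_*\le\frac\pi4,\qquad\chi_*(1)=\frac\pi4,\qquad\lim_{a\to0}\chi_*=\frac2\pi .
\end{equation}

\section{Rotating state and energy dependence of average transverse momentum}

The value $q=1$ is attained by massless particles. Take $f=(e^h\mp1)^{-1}$ with $\lambda=\Omega R$, $\ell=R$ and $w=A$ in Eq. (\ref{h}), and choose $\beta$ so that the energy is $E$. For one bosonic species, integration over $\mathbf x$ gives the spectrum
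\begin{equation}\label{spec}
\frac{dn}{d^3p}=\frac1{(2\pi)^3}\left(\frac{\pi R}{\beta p}\right)^{3/2}
\mathrm{Li}_{3/2}\!\left(e^{-\beta RpA(\mathbf e)}\right).
\end{equation}
For either statistics the angular distributions of number and of energy are proportional to $A^{-3/2}$ and $A^{-5/2}$. Eq. (\ref{ints}) then gives
\[
Y=\frac{3aE}{2+a},\qquad\sum p\,(1-e_y^2)=\frac{2E}{2+a}.
\]
At fixed $\mathbf p$ the mean position is $\Omega R\,\mathbf e\times\hat{\mathbf y}$. The angular momentum is therefore $2\Omega RE/(2+a)=L$. Differentiation of the logarithm of the partition function, $G/(4a\beta^3)$, with respect to $\ell$ and $\beta$ gives $X/R=RY=3G/(8a\beta^4)$. Consequently
\[
\sum p\,\mathbf x^2=X+\frac{2\Omega^2R^2E}{2+a}=ER^2 .
\]
The state has the prescribed $E$, $L$ and $R$, and every inequality leading to $q\le1$ is an equality for it. Eq. (\ref{FL}) holds exactly, because $S$ and $n$ are both proportional to $1/(a\beta^3)$.

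Substituting $\mathbf x=\mathbf r-\mathbf et$ into $h$, one recognizes a local equilibrium distribution with velocity
\[
\mathbf v=\frac{2t\,\mathbf r+2\Omega R\,\hat{\mathbf y}\times\mathbf r}{R^2+t^2+r^2}.
\]
This is the rotating flow of \cite{nagy}.

For a general state $P_T/n=\gamma\chi E/(qS_*)$. Using Eq. (\ref{Sstar}) and $(ER)^2=L^2+\rho^2E^2$, we obtain at maximal entropy
\begin{equation}\label{law}
\langle p_T\rangle(s,b)=\frac{\kappa}{\rho}\left(L^2+\rho^2E^2\right)^{1/8},\qquad
\kappa=\frac{\gamma\,\chi_*(a)}{C(a)\,G^{1/4}} .
\end{equation}
For three massless pion species $\kappa\simeq1.01$ at $L=0$ and $\kappa\to0.85$ for $L\gg\rho E$. At $L=0$ this is the thermal $E^{1/4}$ behaviour of a system of fixed size \cite{fermi}. For $L\gg\rho E$ it becomes $\langle p_T\rangle=\kappa L^{1/4}/\rho$. In any other state obeying Eq. (\ref{FL}), the right-hand side is multiplied by $\chi/(q\chi_*)$. By Eqs. (\ref{low}) and (\ref{chib}) this factor lies between $q^7/3\pi$ and $\pi/2q$, and by Eq. (\ref{stab}) it tends to $1$ as $q\to1$.

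We now average over the impact parameter. We take $\rho$ to be independent of $s$ and $b$, as it is for scale-invariant matter with fixed $\rho_0$. The $U$--matrix of \cite{tt} is
\begin{equation}\label{u}
u=g\left(1+\alpha\frac{\sqrt s}{m_Q}\right)^Ne^{-Nm_Qb/\xi}\equiv e^{[r(s)-b]/d},\qquad d=\frac{\xi}{Nm_Q},
\end{equation}
where $N$ is the number of valence quarks, $m_Q$ is their mass, and $g$, $\alpha$, $\xi$ are positive constants. At high energies $r(s)=(\xi/2m_Q)\ln s+\mathrm{const}+o(1)$. The values $E_r$ and $L_r$ of Eq. (\ref{EL}) at $b=r(s)$ therefore behave as
\begin{equation}\label{delta}
E_r\propto s^\delta,\qquad L_r\propto s^\delta\ln s,\qquad
\delta=\frac12\left(1-\frac{\xi}{m_QR_C}\right).
\end{equation}
We assume $\delta>0$, as in \cite{tt}. Then $\nu\equiv d/R_C=(1-2\delta)/N<1$.

Let $F=E^\theta\phi(b)$, where $0\le\theta\le1$ and $\phi$ is positive, continuous and asymptotic to a multiple of a power of $b$. Put $b=r+yd$, so that $h_{inel}=e^{-y}/(1+e^{-y})^2\le e^{-|y|}$. The ratio $b\,\phi(b)/[r\phi(r)]$ tends to $1$ at fixed $y$. For $r\ge d$ it is bounded by a fixed polynomial in $|y|$, since $(d+b)/(d+r)$ and its inverse do not exceed $1+|y|$. Dominated convergence gives
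\begin{equation}\label{mellin}
\frac{\overline F}{F(s,r)}\to\int_{-\infty}^{\infty}\frac{e^{-\theta\nu y}\,e^{-y}\,dy}{(1+e^{-y})^2}
=B(\theta\nu),\qquad B(z)=\frac{\pi z}{\sin\pi z}.
\end{equation}
This quantifies the dominance of the ring $b\simeq r(s)$ discussed in \cite{ttref}.

In that ring $R/b\to1/2$, $a\to0$, $C\to2$ and $\chi_*\to2/\pi$. We apply Eq. (\ref{mellin}) to $P_T=\chi_*E$ with $\theta=1$ and to $n=S_*/\gamma$ with $\theta=3/4$. At maximal entropy the result is $\langle p_T\rangle(s)/p_\infty(s)\to1$, where
\begin{equation}\label{main}
p_\infty(s)=\frac{\gamma}{\pi G^{1/4}}\,\frac{B(\nu)}{B(3\nu/4)}\,\frac{L_r^{1/4}}{\rho}
\ \propto\ s^{\delta/4}(\ln s)^{1/4},
\end{equation}
together with
\begin{equation}\label{mult}
\langle n\rangle(s)\simeq\frac{2G^{1/4}}{\gamma}\,B(3\nu/4)\,\frac{\rho E_r}{L_r^{1/4}}
\ \propto\ s^{3\delta/4}(\ln s)^{-1/4}.
\end{equation}

Equilibrium is not needed for this energy dependence. Suppose only that $\liminf_{s\to\infty}q(s,r+yd)\ge q_0>0$ for each fixed $y$. Upper bounds on $\overline{P_T}$ and $\overline n$ follow from $P_T\le E$, $S\le S_*$ and Eq. (\ref{mellin}). Lower bounds follow from Eq. (\ref{low}), $S=qS_*$ and Fatou's lemma. Together they give
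\begin{equation}\label{two}
\frac{\pi q_0^8}{24}\le\liminf_{s\to\infty}\frac{\langle p_T\rangle(s)}{p_\infty(s)}
\le\limsup_{s\to\infty}\frac{\langle p_T\rangle(s)}{p_\infty(s)}\le\frac{\pi}{2q_0}.
\end{equation}
For $q_0=1$ the ratio tends to $1$, by Eq. (\ref{stab}).

The powers of $s$ are also insensitive to the geometry and to moderate violations of scale invariance. If $\rho$, $1/\rho$ and $L/E$ are merely bounded by powers of $b/d+\ln s$, so are the factor $\rho R^{-1/4}$ in Eq. (\ref{Sstar}) and its inverse. The same argument then gives the exponents $\delta/4$ and $3\delta/4$ up to logarithms.

We make no fit, but the numbers can be compared. The value $\delta\simeq0.2$, which in \cite{tt} corresponds to $R_C\simeq1/m_\pi$, gives $\delta/4\simeq0.05$. Matching $3\delta/4$ instead to the multiplicity exponent $0.201$ quoted there gives $0.067$. The description of the data in \cite{mp} uses a constant plus a term proportional to $s^{0.0575}$.

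For $b\ll\rho$, Eqs. (\ref{Sstar}) and (\ref{law}) reduce to the familiar thermodynamic relation $\langle p_T\rangle\propto n^{1/3}$ \cite{eos}. At $0.9$, $2.36$ and $7$ TeV, CMS finds $\langle p_T\rangle=0.46$, $0.50$, $0.545$ GeV and $dn_{ch}/d\eta=3.48$, $4.47$, $5.78$ \cite{cms,cms7}. The ratio $\langle p_T\rangle/(dn_{ch}/d\eta)^{1/3}$ equals $0.30$ GeV at all three energies. These data thus agree with the ratio $1:3$ of the exponents, and show no sign of the asymptotic logarithm. The comparison is only indicative, since the spectrum (\ref{spec}) has no rapidity plateau.

\section{Role of rotation and loss of coherence}

Eq. (\ref{law}) shows how much of $\langle p_T\rangle$ is due to rotation. Let ${\cal F}$ be its ratio to the value at $L=0$ with the same $E$ and $\rho$. Eqs. (\ref{rhoa}), (\ref{Sstar}) and (\ref{chib}) give
\[
{\cal F}^8\le\left[\frac{C(1)}{C(a)}\right]^8\frac{R^2}{\rho^2}=\frac{(8+a)^3}{729\,a}\le\frac1a .
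\]
In the same state $\sum p\,e_x^2=E/(2+a)$ and $\sum p\,e_y^2=aE/(2+a)$. The parameter $a$ is therefore measured by the elliptic anisotropy of the energy flow:
\begin{equation}\label{F}
\epsilon_2\equiv\frac{\sum p\,(e_x^2-e_y^2)}{\sum p\,(e_x^2+e_y^2)}=\frac{1-a}{1+a},\qquad
{\cal F}\le\left(\frac{1+\epsilon_2}{1-\epsilon_2}\right)^{1/8}.
\end{equation}
For $\epsilon_2\le0.2$, rotation raises $\langle p_T\rangle$ in this state by less than $6\%$. A large rotational effect requires nearly planar events. In Eq. (\ref{main}) the power of $s$ comes from the released energy, and rotation supplies the factor $(\ln s)^{1/4}$.

It was suggested in \cite{tt,ttdec} that a transition to a weakly interacting plasma would make $\langle p_T\rangle$ decrease and flatten while the multiplicity keeps growing. At fixed $\rho$, Eq. (\ref{two}) excludes this as long as $q$ stays bounded away from zero, whatever the strength of the interaction.

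A restriction survives even if $q\to0$. Take $\lambda=L/E$ and $w=\sin\vartheta$ in Eq. (\ref{master}). Then $X\le\rho^2E$, $Y=P_T$ and $W=\Gamma(1/4)^2/(2\sqrt{2\pi})<2.63$, so that
\begin{equation}\label{fifty}
S^4\le50\,G\,(\rho^2EP_T)^{3/2}.
\end{equation}
The exponent cannot be improved. At $L=0$, put a small part of the energy into a state of maximal entropy with $\sum p\,\mathbf x^2=\rho^2E$, and the rest into two narrow beams along $\pm z$ through the origin. As the beams become narrow, $S^4/[G(\rho^2EP_T)^{3/2}]$ tends to $(512/27)(4/\pi)^{3/2}>27$.

By the Jensen and Cauchy--Schwarz inequalities, the average of $(\rho^2EP_T)^{3/8}$ over $b$ does not exceed $(\overline{\rho^2E}\;\overline{P_T})^{3/8}$. Eqs. (\ref{FL}) and (\ref{fifty}) and energy conservation now give
\begin{equation}\label{univ}
\left(\frac{\gamma^4}{50\,G}\right)^{2/3}\frac{\langle n\rangle^{5/3}}{\overline{\rho^2E}}
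\le\langle p_T\rangle(s)\le\frac{\overline E}{\langle n\rangle}.
\end{equation}
This holds for any overlap function $h_{inel}$ and is not restricted to asymptotic energies. Of Eq. (\ref{FL}) it needs only $S\ge\gamma n$. With fixed $\rho$ and $\overline E\propto s^\delta$, the average transverse momentum can remain bounded only if the multiplicity grows no faster than $s^{3\delta/5}$. Flattening of $\langle p_T\rangle$ must therefore be accompanied by a slower growth of multiplicity than that of Eq. (\ref{mult}).

\section*{Conclusion}

We have derived the dependence of the average transverse momentum on the angular momentum of the transient state. At large $L$ it is a fourth root. With the released energy, angular momentum and $U$--matrix of \cite{tt}, it leads to $\langle p_T\rangle\propto s^{\delta/4}(\ln s)^{1/4}$ and $\langle n\rangle\propto s^{3\delta/4}(\ln s)^{-1/4}$. The coefficients are explicit at maximal entropy and are bounded on both sides away from it. A rise much slower than $s^\delta$ is thus what rotating matter itself predicts, and the 7 TeV point need not signal decoherence.

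The entropy inequalities require only a semiclassical description of the outgoing particles. The energy dependence requires in addition a fixed entropy per particle, a fixed $\rho$, and production of a finite fraction of the maximal entropy. We have not derived these three conditions from QCD, and the last one fails in a Landau-type expansion, where $S\propto E^{1/2}$. The bound (\ref{univ}) remains valid in that case too.

\begin{thebibliography}{99}
\bibitem{tt} S.M. Troshin, N.E. Tyurin, Mod. Phys. Lett. A 25 (2010) 1315, arXiv:1002.1554.
\bibitem{ttrev} S.M. Troshin, N.E. Tyurin, Int. J. Mod. Phys. A 26 (2011) 4703, arXiv:1106.5317.
\bibitem{cms7} CMS Collaboration, Phys. Rev. Lett. 105 (2010) 022002.
\bibitem{mp} L. McLerran, M. Praszalowicz, Acta Phys. Polon. B 41 (2010) 1917, arXiv:1006.4293.
\bibitem{ttdec} S.M. Troshin, N.E. Tyurin, arXiv:1201.6187.
\bibitem{fermi} E. Fermi, Prog. Theor. Phys. 5 (1950) 570; Phys. Rev. 81 (1951) 683.
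\bibitem{bec} F. Becattini, F. Piccinini, J. Rizzo, Phys. Rev. C 77 (2008) 024906.
\bibitem{cnb} T. Cs\"org\H{o}, M.I. Nagy, I.F. Barna, arXiv:1511.02593.
\bibitem{dpg} A. Dwibedi, A. Panja, S. Ghosh, arXiv:2609.36649.
\bibitem{nagy} M.I. Nagy, Phys. Rev. C 83 (2011) 054901, arXiv:0909.4285.
\bibitem{bir} H. Bantilan, T. Ishii, P. Romatschke, arXiv:1803.10774.
\bibitem{rot} S.W. Hawking, C.J. Hunter, M. Taylor, Phys. Rev. D 59 (1999) 064005; S. Bhattacharyya, S. Lahiri, R. Loganayagam, S. Minwalla, JHEP 09 (2008) 054.
\bibitem{spin} H. Anand et al., \emph{Semi-universality of CFT$_d$ entropy at large spin}, arXiv:2512.00158.
\bibitem{bggl} C. Bardos, I.M. Gamba, F. Golse, C.D. Levermore, arXiv:1409.1430.
\bibitem{landau} L.D. Landau, Izv. Akad. Nauk Ser. Fiz. 17 (1953) 51.
\bibitem{ttref} S.M. Troshin, N.E. Tyurin, arXiv:1602.08972.
\bibitem{eos} L. Van Hove, Phys. Lett. B 118 (1982) 138; R. Campanini, G. Ferri, Phys. Lett. B 703 (2011) 237; F.G. Gardim, G. Giacalone, J.-Y. Ollitrault, arXiv:1909.11609.
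\bibitem{cms} CMS Collaboration, JHEP 02 (2010) 041.
\end{thebibliography}
\end{document}
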